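\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{conj}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{para}[subsection]{}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ql}{\mathbb{Q}_{\ell}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{The logarithmic Tate conjecture, semisimplicity, and weight-monodromy}
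\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kato, Nakayama and Usui deduced the weight-monodromy conjecture from their log Tate conjecture over a finite field, assuming in addition a semisimplicity of Frobenius and a self-duality. We show that both additional assumptions follow from the log Tate conjecture, and that only its case $H^{2r}(r)$ is needed. We also show that the log Tate conjecture is equivalent to the conjunction of the classical conjectures of Tate and Beilinson.
\end{abstract}

\section*{Contents}

\noindent Introduction

\noindent \S\ref{s:Tate}. Log Tate conjecture

\noindent \S\ref{s:van}. Cycles which vanish on a divisor

\noindent \S\ref{s:glue}. Gluing two families of curves

\noindent \S\ref{s:ss}. Semisimplicity

\noindent \S\ref{s:Be}. Beilinson conjecture

\noindent \S\ref{s:pos}. Positivity

\noindent \S\ref{s:WM}. Weight-monodromy conjecture

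\noindent References

\section*{Introduction}

Let $K$ be a finite extension of $\Q_p$ with residue field $k$, and let $\ell\neq p$. For a proper smooth variety $V$ over $K$, the weight-monodromy conjecture predicts that the filtration of $H^m(V_{\bar K},\Ql)$ by Frobenius weights is the monodromy filtration shifted by $m$. It is known for surfaces (\cite{RZ}, \cite{dJ}), for complete intersections in toric varieties (\cite{Sc}), and for some further classes (see \cite{IZ}, \cite{Nk} for recent ones). It is open in general. The same question can be asked for the log \'etale cohomology $H^m(X)_\ell$ of any projective vertical log smooth $X$ over the standard log point $s$ over $k$.

Put $G=\pi_1^{\log}(s)$. K.\ Kato, C.\ Nakayama and S.\ Usui conjectured in \cite{KNU} that for $m\geq 2r$, the space $H^m(X)_\ell(r)^G$ is generated by classes coming from vector bundles on log modifications of $X\times E^{m-2r}$, where $E$ is a log Tate curve. Their main theorem (\cite{KNU} Theorem 2.3) derives the weight-monodromy conjecture for $H^m(X)_\ell$ from this conjecture, taken for all $X,m,r$, and from two more hypotheses:

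\medskip

(i) $H^m(X)_\ell$ has a perfect $G$-equivariant pairing with values in $\Ql(-m)$.

(ii) Frobenius is semisimple on the kernel of the monodromy operator.

\medskip

In this paper we keep only the case $m=2r$ of the conjecture, in which no Tate curve occurs, and we drop (i) and (ii). Theorem \ref{main} says that this case, taken for all $X$, implies the weight-monodromy conjecture, (i), (ii), and the cases $m>2r$. It also says that this case is equivalent to the conjunction of the conjectures of Tate and Beilinson for projective smooth varieties over $k$. These are implications between conjectures. We do not prove the weight-monodromy conjecture unconditionally, nor from the classical Tate conjecture alone.

The main tool is a projective strictly semistable log scheme glued from two families of curves over a variety $D$ which agree over a divisor $Q$ (Section \ref{s:glue}). It is not constructed as a reduction of anything. A cycle on $D$ which vanishes on $Q$ becomes the obstruction to gluing certain cycles on its components. Applying the log Tate conjecture to such log schemes and their products, we get the semisimplicity of Frobenius (Section \ref{s:ss}) and Beilinson's conjecture (Section \ref{s:Be}).

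These two implications are the main new points. Their closest predecessors are theorems of U.\ Jannsen (\cite{Ja} Section 12) and of S.\ Balkan and S.\ Schreieder (\cite{BS}), which reach the same conclusions from Tate conjectures for the motivic (co)homology of open or singular varieties. In characteristic $0$, the classical Tate conjecture implies semisimplicity by B.\ Moonen (\cite{Mo}); over a finite field this is not known.

The rest of the argument passes through the Hodge standard conjecture. J.\ S.\ Milne (\cite{Mi}) deduces it from the Tate and semisimplicity conjectures by way of abelian varieties. We do not use his result, and give a direct proof of what we need in Section \ref{s:pos}. That the standard conjectures imply the weight-monodromy conjecture is due to M.\ Saito (\cite{Sa}; see also \cite{BGS}). Section \ref{s:WM} follows this known method over the log point.

\section{Log Tate conjecture}\label{s:Tate}

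\begin{para}
We fix a finite field $k$ of characteristic $p$ and a prime $\ell\neq p$, and use the notation of \cite{KNU}. The objects of $\mathfrak S$ are the projective vertical log smooth fs log schemes over the standard log point $s$ over $k$ having Zariski local charts. For $X\in\mathfrak S$, we write $H^m(X)_\ell$ for the log \'etale cohomology of $X_{\bar s(\log)}$, $N$ for its monodromy operator, and $K_{0,\lim}(X)$ for the inductive limit of $K_0$ over the log modifications of $X$.

For a scheme $Y$ over $k$, $H^m(Y)$ means $H^m(Y_{\bar k},\Ql)$. Chow groups have rational coefficients.
\end{para}

\begin{conj}[\cite{KNU} 1.6; cf.\ \cite{IKNU}]\label{LT0}
For all $X\in\mathfrak S$ and all $r$, the map $\Ql\otimes\gr^rK_{0,\lim}(X)\to H^{2r}(X)_\ell(r)^G$ is onto. Equivalently, the target is spanned by the classes $\ch_r$ of vector bundles on log modifications of $X$.
\end{conj}

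\begin{conj}[\cite{KNU} 1.10]\label{LT}
For all $X\in\mathfrak S$ and all $m\geq 2r$, the map $\Ql\otimes\gr^{m-r}K_{0,\lim}(X\times E^{m-2r})\to H^m(X)_\ell(r)^G$ is onto.
\end{conj}

\begin{conj}[Tate, Beilinson]\label{TB}
For every projective smooth $Y$ over $k$ and every $r$, the Frobenius invariants of $H^{2r}(Y)(r)$ are spanned by cycle classes, and numerically trivial elements of $\CH^r(Y)$ are zero.
\end{conj}

\begin{thm}\label{main}
Conjectures $\ref{LT0}$, $\ref{LT}$ and $\ref{TB}$ are equivalent. If they hold, we have the following for every $X\in\mathfrak S$ and every $m$.

$(1)$ The weight-monodromy conjecture holds for $H^m(X)_\ell$.

$(2)$ Every lifting of Frobenius acts semisimply on $H^m(X)_\ell$.

$(3)$ If $X$ is of pure dimension $d$ and $L$ is an ample class, then $L^j\colon H^{d-j}(X)_\ell\to H^{d+j}(X)_\ell(j)$ is bijective for $j\geq0$.
\end{thm}

Note that (2) contains (ii), and that (3) and Poincar\'e duality give (i). By \cite{dJ}, we obtain

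\begin{cor}
Conjecture $\ref{LT0}$ implies the $\ell$-adic weight-monodromy conjecture for all proper smooth varieties over local fields with residue field $k$.
\end{cor}

\begin{para}\label{conv}
{\it From now on, except in Proposition $\ref{converse}$, we assume Conjecture $\ref{LT0}$.} It contains the classical Tate conjecture. It passes to finite extensions of $k$, because an object over the larger field is also an object of $\mathfrak S$. Since our conclusions can be checked after a finite extension, we enlarge $k$ freely. In particular, general choices are made over $\bar k$, and connected means geometrically connected.

We write $\nu$ for the logarithm of the unipotent part of Frobenius. It is a derivation for cup products. Given the Tate conjecture, $\nu$ vanishes for all projective smooth varieties if and only if numerical and homological equivalences agree on all of them (\cite{Ta} Section 2). Under Conjecture \ref{TB}, the cycle map identifies $\Ql\otimes\CH^r(Y)$ with the invariants of $H^{2r}(Y)(r)$.
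\end{para}

\begin{para}\label{dss}
Let $X=\bigcup X_i$ be a projective simple normal crossing variety. On its singular locus there is a line bundle $\mathcal T^1$. Its restriction to $X_i\cap X_j$ is the tensor product of the two normal bundles and the line bundle of the triple locus (\cite{Fr}). If $\mathcal T^1$ is trivial, $X$ underlies a strictly semistable object of $\mathfrak S$ (\cite{Ka} Theorem 11.7).

By a {\it model} of $X\in\mathfrak S$, we mean a strictly semistable log scheme obtained from $X$ by a Kummer base change of $s$ and log blow-ups. It has the same log \'etale cohomology. Every log modification of $X$ is dominated by a model (\cite{IKNU} Proposition 2.1.13).
\end{para}

\begin{para}\label{SS}
Let $X$ be strictly semistable, and let $X^{(a)}$ be the disjoint union of the $(a+1)$-fold intersections of components. The weight spectral sequence (\cite{RZ}, \cite{Na})
$$E_1^{a,b}(X)={\textstyle\bigoplus}_{i\geq\max(0,-a)}\,H^{b-2i}(X^{(a+2i)})(-i)\Rightarrow H^{a+b}(X)_\ell$$
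degenerates at $E_2$, and $E_2^{a,b}$ is the part of weight $b$. Up to signs, $d_1$ is the sum of the alternating restriction map $\rho$ and its adjoint, the alternating Gysin map $\gamma$. The operator $N$ is induced by the identity maps between equal summands of $E_1^{a,b}$ and $E_1^{a+2,b-2}(-1)$.

The summands with $i=0$ form the Mayer--Vietoris spectral sequence of the underlying scheme, compatibly with the map $H^*(X)\to H^*(X)_\ell$. The relation $\gamma^2=0$, and the relation $\rho\gamma=-\gamma\rho$ on $X^{(a)}$ for $a\geq1$, hold also on Chow groups (cf.\ \cite{BGS}). The latter is the self-intersection formula combined with the triviality of $\mathcal T^1$.
\end{para}

\begin{lem}\label{lift}
Let $X$ be strictly semistable, and let $z\in H^{2r}(X^{(0)})(r)$ be an invariant class with $\rho z=0$. Then there are a model $X'$ and $\beta\in\Ql\otimes K_0(X')$ such that the pullbacks of $z$ and $\ch_r(\beta)$ to $X'^{(0)}$ differ by an element of $d_1E_1^{-1,2r}(X')(r)$.
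\end{lem}

\begin{proof}
By weights, $z$ lifts to an invariant element of $H^{2r}(X)(r)$. Apply Conjecture \ref{LT0} to its image in $H^{2r}(X)_\ell(r)^G$.
\end{proof}

\section{Cycles which vanish on a divisor}\label{s:van}

\begin{para}\label{triple}
We consider triples $(D,Q,\Theta)$ as follows. The variety $D$ is connected, projective and smooth of dimension $n\geq2$. The divisors $Q=\{q=0\}$ and $\Theta=\{h=0\}$ are smooth and disjoint, $Q$ is connected and non-empty, and $\cL=\cO(2Q-\Theta)$ is very ample. We allow $\Theta=\emptyset$.

Let $\hat D$ be the union of two copies of $D$ glued along $Q$. For a vector bundle $\cE$ on $\hat D$, let $\cE_1,\cE_2$ be its restrictions to the two copies.
\end{para}

\begin{lem}\label{bundle}
Let $r\geq1$, and let $\alpha\in\CH^r(D)$ restrict to zero in $\CH^r(Q)$.

$(1)$ There is a vector bundle $\cE$ on $\hat D$ such that $\ch(\cE_1)-\ch(\cE_2)=c\alpha$ for an integer $c\neq0$.

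$(2)$ If $n=2r$, there are connected smooth subvarieties $Z_1,Z_2$ of $D$, transversal to $Q$, such that $Z_1\cap Q=Z_2\cap Q$ and $[Z_1]-[Z_2]=c'\alpha$ for an integer $c'\neq0$. Given finitely many $\alpha$, we can arrange for each $i$ that the various $Z_i$ meet transversally, outside $Q$, and at most two at a point.
\end{lem}

\begin{proof}
(1) In characteristic $p$, $K$-theory agrees rationally with homotopy $K$-theory, which has Mayer--Vietoris sequences for closed coverings (\cite{We}). So there is an element $[\cE']-[\cE'']$ of $K_0(\hat D)$ whose Chern characters on the two copies are $c\alpha$ and $0$. Embed $\cE''$ as a subbundle in a sum of copies of a power of $\cL$, and let $\cE$ be the direct sum of $\cE'$ and the quotient.

(2) We use Kleiman's method (\cite{Kl}). We may assume that $\cE$ has rank $e\geq r$. Twist it by a high power of $\cL$, so that its global sections generate the $1$-jets of each $\cE_i$. We have $c_r(\cE_1)-c_r(\cE_2)=\pm(r-1)!\,c\alpha$. Take $e-r+1$ general sections of $\cE$, and let $Z_i$ be the locus where they are dependent in $\cE_i$.

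General sections are transversal to the rank strata over any given smooth subvariety, and the next stratum has codimension $2r+2>n$. This gives everything except connectedness. Finally, $Z_i$ is isomorphic to the zero locus of a section of the ample bundle $\cE_i\boxtimes\cO(1)$ on $D\times\bP^{e-r}$. So it is connected by Sommese's Lefschetz theorem, whose proof by affine vanishing works in every characteristic.
\end{proof}

The next proposition passes from vanishing in cohomology to vanishing in the Chow group.

\begin{prop}\label{prim}
Let $D_0$ be connected, projective and smooth of dimension $n=2r\geq2$, with a very ample class $L$. There is a triple $(D,Q,\Theta)$, with $D$ a blow-up of $D_0$, having the following properties.

$(1)$ Primitive classes in $H^n(D_0)$ restrict to zero on $Q$ and on $\Theta$.

$(2)$ The pullback of every invariant primitive class $v\in H^n(D_0)(r)$ is in the $\Ql$-span of the kernel of $\CH^r(D)\to\CH^r(Q)$.
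\end{prop}

\begin{proof}
Take $m\geq3$ prime to $p$, and general $Q\in|mL|$ and $\Theta\in|2L|$. Let $D$ be the blow-up of $D_0$ along $B=Q\cap\Theta$, with exceptional divisor $\Xi$, and identify $Q$ and $\Theta$ with their strict transforms. Then $2Q-\Theta=(2m-2)L-\Xi$ is very ample. By weak Lefschetz, we have (1) and $H^{n-2}(D_0)=H^{n-2}(Q)$.

Let $D_1\to D_0$ be the cyclic covering of degree $m$ branched along $Q$, and let $D_2$ be the blow-up of $D_1$ along $B$. The normal bundles of $Q$ in $D_1$ and $D_2$ are $L$ and $-L$. Hence $Y=D_1\cup_QD_2$ is strictly semistable by \ref{dss}. It is projective: for $a\gg0$, take $(a-2)L$ on $D_1$, and $aL$ minus the exceptional divisor on $D_2$. A model of $Y$ is obtained by inserting a chain of copies of $\bP(\cO_Q\oplus L)$ between $D_1$ and $D_2$.

Let $\beta$ be an element of $K_0$ of such a model. Write $\epsilon$ for the map from $\CH^{r-1}(B)$ in the blow-up formula for $D_2$ or for $D$. Let $a_1$ and $a_2+\epsilon(b)$ be the restrictions of $\ch_r(\beta)$ to $D_1$ and $D_2$, where $a_1,a_2\in\CH^r(D_1)$. The restrictions of a cycle on $\bP(\cO_Q\oplus L)$ to the two sections differ by a multiple of $L$. Hence $(a_1-a_2)|_Q$ is the image of $b+b'|_B$ for some $b'\in\CH^{r-1}(Q)$. Let $a\in\CH^r(D_0)$ be the average of $a_1-a_2$ under the covering group. As this group fixes $Q$ pointwise,
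$$\alpha(\beta)=a-\epsilon(b+b'|_B)\in\CH^r(D)$$
restricts to zero on $Q$.

Apply Lemma \ref{lift} to the class $(v,0)$ on $D_1\sqcup D_2$. We get $\sum c_j\beta_j$ whose classes on $D_1$ and $D_2$ are $v$ and $0$ modulo Gysin images of $H^{n-2}(Q)=H^{n-2}(D_0)$. Therefore $v-\sum c_j\alpha(\beta_j)$ lies in $L\cdot H^{n-2}(D_0)+\Xi\cdot H^{n-2}(D_0)$, and we can write it as $Q\theta+\Theta\theta'$.

The normal bundles of $Q$ and $\Theta$ in $D$ are $\pm(m-2)L$. Restricting to $Q$ and using hard Lefschetz, we get $\theta|_Q=0$, so $Q\theta=0$. Restricting to $\Theta$, we see in the same way that $\theta'|_\Theta$ is invariant. By the Tate conjecture, $\Theta\theta'$ is a combination of cycles on $\Theta$, and these are disjoint from $Q$.
\end{proof}

\section{Gluing two families of curves}\label{s:glue}

No conjecture is used in this section.

\begin{para}\label{data}
Let $(D,Q,\Theta)$ be as in \ref{triple}, and put $U=D\smallsetminus Q$. Let $M\geq2$, and let $g_1,g_2$ be sections of $\cL^{2M}$ with the same restriction to $Q$. Let $\Delta_i$ be the divisor of $g_i$. We assume one of the following.

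\medskip

(N) The singularities of $\Delta_i$ are isolated non-degenerate double points, and $\Delta_i\cap Q$ is a smooth divisor of $Q$.

(D) $\Theta=\emptyset$ and $g_i=\det\sigma_i$, where $\sigma\colon\cO^e\to\cE$ is a map to a bundle of rank $e$ on $\hat D$ with determinant $\cL^{2M}$. The restrictions $\sigma_1$, $\sigma_2$ and $\sigma|_Q$ are transversal to the rank strata.
\end{para}

\begin{para}\label{cover}
Let $x$ be the fiber coordinate on the total space of $\cO(2Q)$. Put $f=x^M+p_1x+p_0$, with general sections $p_j$ of $\cO(2(M-j)Q)$. The equation
$$u(u+f)=h^{2M}g_i$$
defines a double covering $\bar X_i$ of the projective completion of this total space. Near infinity, with $y=1/x$ and $u_1=uy^M$, it reads
$$u_1(u_1+1+p_1y^{M-1}+p_0y^M)=y^{2M}h^{2M}g_i.$$
So the covering is \'etale at infinity, where it has two disjoint sections $D^+$ (where $u_1=0$) and $D^-$ (where $u_1=-1$). Their normal bundles are $\cO(-2Q)$. Over the complement of $Q\cup\Theta\cup\Delta_i$, the function $u/q^{2M}$ has divisor $M(D^+-D^-)$.

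Put $u'=u+f$, and let $S$ be the locus $u=u'=0$ in the ambient space. Then $\bar X_i$ is smooth outside $S$. Indeed, a singular point outside $S$ has $u'=-u\neq0$, and hence $u^2=-h^{2M}g_i$. So it does not lie over $\Theta$, and it belongs to a set of dimension $n+1$ which is independent of $f$. Being singular there prescribes the $1$-jet of $f$, which imposes $n+2$ independent conditions on $(p_0,p_1)$. The same count shows that the subschemes $q=0$ and $q=x=0$ of $\bar X_i$ are smooth outside $S$.
\end{para}

\begin{para}\label{res}
We resolve $\bar X_i$. Suppose that in \'etale coordinates $u,u',t_1,\dots,t_n$ the equation is $uu'=\psi(t)$. Blow up a smooth subvariety of $S$ along which $\psi$ has multiplicity $\geq2$. The charts of $u$ and $u'$ are smooth. In the other charts the equation keeps its form, with $S$ replaced by its blow-up and with $\psi$ divided by the square of an equation of the exceptional divisor. We are done when $\psi$ has multiplicity $\leq1$ everywhere.

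In case (N), the singular points lie over $\Theta$ and over the double points of $\Delta_i$. There $f$ is a separable polynomial in $x$, so we can take coordinates of $D$ as the $t_j$. We blow up the locus $h=0$ in $S$, $M$ times, and then the double points. Nothing changes over $Q$, where the subschemes $q=0$ and $q=x=0$ are already smooth.

In case (D), take a point of $S$ at which $\sigma_i$ has corank $j$. Near it, $g_i$ is the determinant of a $j\times j$ matrix with the same cokernel as $\sigma_i$. By transversality and the generality of $f$, its entries together with $u,u'$ are part of a coordinate system. We can add $q$ to them if the point lies on $q=0$, and both $q$ and $x$ if it lies on $q=x=0$.

We blow up in $S$ the strict transforms of the loci of corank $\geq e,\ \geq e-1,\dots,\ \geq2$, in this order. Each step replaces a generic determinant by a power of a new coordinate times a smaller generic determinant. So $\psi$ becomes a monomial. We next blow up the components of its divisor having multiplicity $\geq2$, until there are none. Finally we separate the remaining components by blowing up their pairwise intersections. We use the same order for $i=1,2$. The coordinates $q$ and $x$ take no part in this process.

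In both cases we get a projective smooth variety $\tilde X_i$ with a morphism $\pi$ to $D$, unchanged near $D^\pm$. The divisor $R=\pi^{-1}(Q)$ is smooth and is {\it the same for $i=1,2$}. Its divisor $R_0=\{x=0\}$ is smooth and disjoint from $D^\pm$.
\end{para}

\begin{para}\label{X}
Let $X_1$ be the blow-up of $\tilde X_1$ along $R_0$, and let $X_2=\tilde X_2$. Glue them along (the strict transform of) $R$. The two copies of $D^+$ now form a copy of $\hat D$, and so do the two copies of $D^-$.

Let $P^+$ and $P^-$ be copies of the projective completion of the total space of $\cO(Q)$. In each of them, the sections $0$ and $q$ meet transversally along $Q$ and form a copy of $\hat D$. Attaching $P^\pm$ along these, we get a simple normal crossing variety
$$X=X_1\cup P^+\cup X_2\cup P^-$$
of dimension $n+1$, with a morphism $\pi\colon X\to D$. Its double loci are $R$ and four copies of $D$. Its triple loci are two copies $Q^\pm$ of $Q$.
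\end{para}

\begin{prop}
The variety $X$ underlies a strictly semistable object of $\mathfrak S$.
\end{prop}

\begin{proof}
On each copy of $D$, $\mathcal T^1$ is $\cO(-2Q)\otimes\cO(Q)\otimes\cO(Q)$. On $R$, it is $\pi^*\cO(2Q)\otimes\cO(-R_0+Q^++Q^-)$, which is trivialized by $x$. Since $Q$ is connected, we can rescale the trivializations on the copies of $D$ to match the one on $R$. So $\mathcal T^1$ is trivial.

It remains to find a $\pi$-ample line bundle. Let $\Gamma_j$ be the pullback to $\tilde X_i$ of the exceptional divisor of the $j$-th step in \ref{res}. For suitable small positive rational $\varepsilon_j$ independent of $i$, the class $\Sigma_i=D^++D^--\sum\varepsilon_j\Gamma_j$ is $\pi$-ample. Let $\Gamma$ be the exceptional divisor over $R_0$, and let $\varepsilon>0$ be small and rational. Take $\Sigma_1-\varepsilon\Gamma$ on $X_1$ and $\Sigma_2-\varepsilon\{x=0\}$ on $X_2$. On $P^\pm$, take the section at infinity minus $2\pi^*Q$. These classes are $\pi$-ample and agree on the double loci. Since $Q$ is connected, a common multiple glues to a line bundle on $X$.
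\end{proof}

\begin{para}\label{hol}
Let $X'$ be a model of $X$. Over $U$, it is obtained by inserting chains of copies of $U\times\bP^1$ at the four double loci. So its triple loci lie over $Q$, and its components $C$ which dominate $D$ form a cycle. Orient this cycle. Let $D_C^+$ and $D_C^-$ be the components of the double locus, birational to $D$, which join $C$ to its successor and its predecessor. By \ref{cover},

\medskip

(1) $M(D_C^+-D_C^-)$ is linearly equivalent on $C$ to a divisor each of whose components is mapped into $Q$, $\Theta$, $\Delta_1$ or $\Delta_2$.

\medskip

For a cohomology class or a cycle class $y$ on $X'^{(1)}$, put $\mu(y)=\sum_C\pm\pi_*(y|_{D_C^+})$. The signs are chosen so that for a class $\xi$ on $X'^{(0)}$,

\medskip

(2) $\mu(\rho\xi)=\sum_C\pi_*\bigl(\xi_C\cdot(D_C^+-D_C^-)\bigr)$.
\end{para}

\begin{para}\label{z}
Suppose that $z_i\in\CH^r(\tilde X_i)$ satisfy $z_i|_{D^-}=0$ and $z_1|_R=z_2|_R$. Let $z$ be the class on $X^{(0)}$ which is the pullback of $z_i$ on $X_i$, is $\pi^*(z_2|_{D^+})$ on $P^+$, and is $0$ on $P^-$. Then $\rho z$ is $\pm(z_1|_{D^+}-z_2|_{D^+})$ on $X_1\cap P^+$, and is zero on the other double loci.
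\end{para}

\section{Semisimplicity}\label{s:ss}

\begin{thm}\label{ss}
Conjecture $\ref{LT0}$ implies that Frobenius acts semisimply on the cohomology of every projective smooth variety over $k$.
\end{thm}

\begin{para}\label{T}
Let $D_0$ and $(D,Q,\Theta)$ be as in Proposition \ref{prim}. Enlarging $k$, we assume that $1$ is the only root of unity among the Frobenius eigenvalues on $H^n(D_0)(r)$. Let $T$ be the generalized eigenspace for $1$ in the primitive part, and let $T^\nu$ be the kernel of $\nu$ on it. The cup product is perfect on $T$, and identifies $T/T^\nu$ with the dual of $\nu T$.

Choose finitely many $\alpha_j\in\CH^r(D)$ vanishing on $Q$ whose $\Ql$-span contains $T^\nu$. Let $Z_{1,j},Z_{2,j}$ be given by Lemma \ref{bundle} (2). For $M\gg0$, take a general pair $(g_1,g_2)$ of sections of $\cL^{2M}$ which agree on $Q$, with $g_i$ vanishing on $\bigcup_jZ_{i,j}$. By Serre vanishing, each $g_i$ is general among the sections vanishing on $\bigcup_jZ_{i,j}$.

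Condition (N) holds. Outside the $Z_{i,j}$, we use Bertini's theorem. Along $Z_{i,j}$, away from the crossing points, $dg_i$ is a general section of a bundle of rank $r$ on a variety of dimension $r$. Its zeros are simple and not on $Q$, and they are non-degenerate double points of $\Delta_i$. At a crossing point, the leading term of $g_i$ is a general bilinear form in the two sets of normal coordinates.

Let $X$ be the resulting log scheme. In \ref{z}, take as $z_i$ the closure of the locus $u=0$, $u'\neq0$ over $Z_{i,j}$. It meets $D^+$ transversally in $Z_{i,j}$, misses $D^-$, and meets $R$ transversally in a subvariety independent of $i$. Hence

\medskip

(1) every element of $T^\nu$, placed on $X_1\cap P^+$, lies in the image of $\rho$.
\end{para}

\begin{lem}\label{node}
Every element of $\nu T$ restricts to zero on $\Delta_1$ and on $\Delta_2$.
\end{lem}

\begin{proof}
Let $i\colon\Delta\to D$ be one of the two divisors, and let $w\in T$. The composite
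$$H^n(\Delta)\to H^{n+2}_\Delta(D)(1)\to H^{n+2}(D)(1)$$
sends $w|_\Delta$ to $2M(2Q-\Theta)w=0$. The second map is injective because $D\smallsetminus\Delta$ is affine. The kernel of the first map is a quotient of a cohomology group of the cone of $\Ql\to i^!\Ql(1)[2]$. This cone is supported at the double points, and by the Picard--Lefschetz theory its stalks have dimension $\leq1$ in each degree. So $\nu$ kills its cohomology, and $\nu w|_\Delta=0$.
\end{proof}

\begin{para}
Let $O\cong U\times\Gm$ be the part of $P^+$ over $U$ with the two double loci removed. It is open in $X$ and in all its models, and is strict over $s$. Each $w\in T$ lifts uniquely to the generalized eigenspace for $1$ in $H^n_c(U)(r)$. Multiplying by a generator of $H^1_c(\Gm)=\Ql$ and extending by zero, we get a $G$-homomorphism
$$\iota\colon T\to H^{n+1}_c(O)(r)\to H^{n+1}(X)_\ell(r).$$
On any model, $\iota(w)$ is represented in $E_1^{1,n}(r)$ by $\pm\pi^*w$, placed on one of the two double loci adjacent to $O$.
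\end{para}

\begin{lem}\label{mu}
$(1)$ We have $\iota(T^\nu)=0$.

$(2)$ For every model of $X$, the map $\mu$ induces a Frobenius equivariant map $\bar\mu\colon H^{n+1}(X)_\ell(r)\to T/T^\nu$, and $\bar\mu\iota$ is the projection up to sign.

$(3)$ Let $v\in T^\nu\cap\nu T$, and define $\bar\mu$ by using $X$ itself. Then the linear form $\lambda=\langle v,\bar\mu(\cdot)\rangle$ is $G$-invariant.
\end{lem}

\begin{proof}
(1) follows from \ref{T} (1).

(2) Let $w\in\nu T$. Consider the form $\langle w,\mu(\cdot)\rangle$ on the summand $i=0$ of $E_1^{1,n}(r)$, extended by zero to the other summands. It kills the Gysin images from the triple loci, because $w|_Q=0$. It kills the image of $\rho$ by \ref{hol} (1), (2), because $w$ vanishes on $Q$, $\Theta$, $\Delta_1$ and $\Delta_2$. So we get a map $E_2^{1,n}(r)\to(\nu T)^*=T/T^\nu$. Fix a lifting of Frobenius, and extend this map by zero on the parts of other weights. The formula for $\bar\mu\iota$ follows from the description of $\iota$.

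(3) Inertia acts unipotently, so we have to show $\lambda N=0$. By \ref{SS}, it suffices to show $\langle v,\mu(y)\rangle=0$ for $y\in H^n(X^{(1)})(r)$ with $\gamma y=0$. By \ref{T} (1), the class $v$ placed on $X_1\cap P^+$ is in the image of $\rho$. Apply $\rho$ to $\pi^*v$ on one component at a time. Since $v|_Q=0$, we see that the same holds for each of the four copies of $D$. Hence $\langle v,\mu(y)\rangle=\langle\rho\xi,y\rangle=\pm\langle\xi,\gamma y\rangle=0$ for some $\xi$.
\end{proof}

\begin{para}
Apply the above also to a second variety $D_0'$ of dimension $n'=2r'$, getting $T'$, $X'$ and $\iota'$. Let $\omega\in T\otimes T$ be the invariant element dual to the cup product.
\end{para}

\begin{lem}\label{key}
For every $G$-homomorphism
$$\phi\colon H^{n+1}(X)_\ell(r)\otimes H^n(D_0)(r)\to H^{n'+1}(X')_\ell(r'),$$
there is a model $X''$ of $X'$ whose map $\bar\mu$ kills $\phi((\iota\otimes1)\omega)$.
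\end{lem}

\begin{proof}
Put $t=n+r'+1$. By Poincar\'e duality and the K\"unneth formula, $\phi$ is an element of $H^{2t}(X\times D_0\times X')_\ell(t)^G$. By Conjecture \ref{LT0}, it is $\ch_t(\beta)$ for an element $\beta$ of $\Ql\otimes K_0$ of a log modification.

The log scheme $O\times D_0$ is connected, and is smooth and strict over $s$. So the cones attached to the strata of $O\times D_0\times X'$ are those of $X'$, and their subdivisions come from $X'$. Hence there is a model $X''$ of $X'$ such that $\beta$ pulls back to
$$O\times D_0\times X''=\Gm\times U\times D_0\times X''.$$
Let $\tilde\omega\in H^{2n+1}_c(O\times D_0)(n)$ be the invariant class defined by $\omega$. Then $\phi((\iota\otimes1)\omega)$ is the image of the slant product $\ch_t(\beta)/\tilde\omega\in H^{n'+1}(X'')(r')$.

Subtract from $\beta$ the pullback of its restriction to $1\in\Gm$. This does not change the slant product, since $\tilde\omega$ has the factor $H^1_c(\Gm)$. Now $\beta$ vanishes on $O\times D_0\times X''^{(0)}$, because $K_0(\Gm\times Y)=K_0(Y)$ for smooth $Y$. So it lifts to the relative $K_0$ of the map
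$$O\times D_0\times X''^{(0)}\to O\times D_0\times X''.$$
The relative Chern character (\cite{Gi}) of a lifting is Frobenius invariant. Its slant product with $\tilde\omega$ is an invariant element of the relative cohomology $H^{n'+1}(X'',X''^{(0)})(r')$.

This relative cohomology is computed by the Mayer--Vietoris complex with its first term removed. So our element maps to an invariant $y\in H^{n'}(X''^{(1)})(r')$, and $y$ represents $\phi((\iota\otimes1)\omega)$ in $E_1^{1,n'}(X'')(r')$. Being invariant, $\mu(y)$ is orthogonal to $\nu T'$.
\end{proof}

\begin{para}
We prove Theorem \ref{ss}. Suppose that it is false. By the Lefschetz theorems, $\nu\neq0$ on the primitive middle cohomology $P$ of some polarized variety $Y$ of dimension $r\geq1$. Put $D_0=Y\times Y$. The primitive middle cohomology of $D_0$, twisted by $r$, contains $P\otimes P(r)\cong\mathrm{End}(P)$. So $T$ has a Jordan block for $\nu$ of some size $a\geq2$. Let $v\in T^\nu\cap\nu T$ generate the kernel of $\nu$ on this block.

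Put $D_0'=D_0\times D_0$. Then $T'\supset T\otimes T$ has a block of size $\geq2a-1$, so $T'/T'^\nu$ has a block of size $\geq2a-2\geq a$. Hence there is a $\nu$-linear map $\psi\colon T\to T'/T'^\nu$ with $\psi(v)\neq0$. Extend it to $H^n(D_0)(r)$ by the orthogonal projection onto $T$.

By Lemma \ref{mu} (1) for $X'$ and (3) for $X$, the map $\phi=\lambda\otimes\iota'\psi$ is a well-defined $G$-homomorphism. By Lemma \ref{mu} (2), it sends $(\iota\otimes1)\omega$ to $\pm\iota'\psi(v)$, and the map $\bar\mu$ of every model of $X'$ sends this to $\pm\psi(v)\neq0$. This contradicts Lemma \ref{key}. \qed
\end{para}

\section{Beilinson conjecture}\label{s:Be}

\begin{thm}\label{Be}
Conjecture $\ref{LT0}$ implies Conjecture $\ref{TB}$.
\end{thm}

\begin{proof}
By Theorem \ref{ss} and \ref{conv}, numerical and homological equivalences agree. Let $D$ be connected, projective and smooth of dimension $n$, and let $\alpha\in\CH^r(D)$ be homologically trivial. We show $\alpha=0$ by induction on $n$. The induction hypothesis makes the cycle map injective on $\Ql\otimes\CH$ in dimension $<n$. The case $r\leq1$ holds because $k$ is finite, so let $n\geq r\geq2$.

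Take a smooth very ample divisor $Q$ and $\Theta=\emptyset$. By induction, $\alpha|_Q=0$. Take $\cE$ as in Lemma \ref{bundle} (1), twist it by a high power of $\cL$, and then add the line bundle $\cL^{2M}\otimes(\det\cE)^{-1}$ with $M\gg0$. As $r\geq2$, we still have $\ch_r(\cE_1)-\ch_r(\cE_2)=c\alpha$. A general $\sigma\colon\cO^e\to\cE$ satisfies (D) in \ref{data}. Let $X$ be the resulting log scheme.

On $\tilde X_i$, let $\mathcal M_i$ be the restriction of $\pi^*\mathrm{Coker}(\sigma_i)$ to the zero scheme of $u$ (of $u_1$ near infinity), and let $z_i=\ch_r(\mathcal M_i)$. Since $g_i$ kills $\mathrm{Coker}(\sigma_i)$, outside the preimage of $S$ the sheaf $\mathcal M_i$ is locally either $\pi^*\mathrm{Coker}(\sigma_i)$ or zero. The first holds near $D^+$ and the second near $D^-$. So $z_i|_{D^+}=\ch_r(\cE_i)$ and $z_i|_{D^-}=0$. By this description and the coordinates in \ref{res}, $q$ is not a zero divisor on $\mathcal M_i$. So $z_1|_R=z_2|_R$.

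Thus \ref{z} gives a cycle class $z$ such that $\rho z$ is $\pm c\alpha$ on one double locus and zero on the others. In particular $\rho z$ is homologically trivial. Take $X'$ and $\beta$ as in Lemma \ref{lift}. Pull $z$ back to a cycle class $z'$ on $X'^{(0)}$, by mapping each component of $X'$ into a component of $X$. The inserted components contribute nothing to \ref{hol} (2), so $\mu(\rho z')=\pm c\alpha$ in $\CH^r(D)$.

In cohomology, $z'-\ch_r(\beta)=d_1(y_1,y_2,\dots)$ with $y_i$ on $X'^{(2i-1)}$. By Theorem \ref{ss} and the Tate conjecture, we can take the $y_i$ in $\Ql\otimes\CH$. Up to signs, we then have two facts: the cycle
$$\xi=z'-\ch_r(\beta)-\gamma y_1$$
is homologically trivial, and $\rho y_1=\gamma y_2$ in cohomology. The last equality holds in the Chow group too, because $\dim X'^{(2)}=n-1$. Hence $\rho\gamma y_1=-\gamma\rho y_1=0$. Since $\beta$ is defined on all of $X'$, we also have $\rho\,\ch_r(\beta)=0$. Therefore
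$$\pm c\alpha=\mu(\rho\xi)={\textstyle\sum}_C\,\pi_*\bigl(\xi_C\cdot(D_C^+-D_C^-)\bigr).$$

By \ref{hol} (1), the right side is a combination of terms $\pi_*(\xi_C\cdot\Gamma)$, where $\Gamma$ is a prime divisor with $\dim\pi(\Gamma)<n$. Choose projective smooth alterations $\Gamma'$ of $\Gamma$ and $Y$ of $\pi(\Gamma)$ such that $\Gamma'\to D$ factors through $Y$ (\cite{dJ}). The image of $\xi_C|_{\Gamma'}$ on $Y$ is homologically trivial, and so is zero by induction. Hence all the terms vanish, and $\alpha=0$.
\end{proof}

\begin{prop}\label{converse}
Conjecture $\ref{TB}$ implies Conjecture $\ref{LT0}$.
\end{prop}

\begin{proof}
After a log blow-up, we may assume that the stalks of $M_X/\cO_X^\times$ are free, and that the reduced components of $X$ and their intersections are smooth. Define $X^{(a)}$ as before. Let $\varepsilon$ be the projection from the Kummer \'etale site of $X\otimes\bar k$ to its \'etale site. For $j\geq1$, $R^j\varepsilon_*\Ql$ is the direct image of $\Ql(-j)$ from $X^{(j-1)}$ (\cite{KN}). So its contribution to the cohomology in degree $2r$ has weight $2r+j$.

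The Kummer \'etale cohomology of $X\otimes\bar k$ maps onto the inertia invariants of $H^{2r}(X)_\ell$, by the Hochschild--Serre sequence. Hence $H^{2r}(X)_\ell(r)^G$ is contained in the image of the generalized eigenspace for $1$ in $H^{2r}(X)(r)$. By weights, this eigenspace embeds in the kernel of $\rho$ on $H^{2r}(X^{(0)})(r)$. By Conjecture \ref{TB} and \ref{conv}, its image there lies in the span of the Chern characters of the kernel of $K_0(X^{(0)})_\Q\to K_0(X^{(1)})_\Q$.

Conjecture \ref{TB} implies $K_b(Y)_\Q=0$ for $b>0$ and $Y$ projective smooth (\cite{Ge}). So the Mayer--Vietoris spectral sequence in homotopy $K$-theory shows that this kernel comes from $K_0(X)_\Q$.
\end{proof}

\section{Positivity}\label{s:pos}

\begin{prop}\label{HR}
Assume Conjecture $\ref{TB}$. Let $Y$ be connected, projective and smooth of dimension $d$, with an ample class $L$, and let $2r\leq d$. Then the form $(-1)^r\alpha^2L^{d-2r}$ is positive definite on the primitive part of $\CH^r(Y)$.
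\end{prop}

The idea is as follows. A class of the wrong sign gives two vectors which violate the Cauchy--Schwarz inequality. High symmetric powers magnify this violation until it contradicts the decomposition theorem on a surface.

\begin{para}\label{zi}
By \ref{conv}, the Lefschetz decomposition holds in $\CH^*(Y)$ and the form is non-degenerate. So it suffices to exclude negative values, and we may assume $r\geq1$. Cutting by hyperplanes, we are reduced to the following situation: $D$ has dimension $n=2r$, $L$ is very ample, $\alpha\in\CH^r(D)$ is primitive, and $(-1)^r\alpha^2<0$. We derive a contradiction.

Let $Q=\{q=0\}\in|L|$ be smooth. Then $\alpha|_Q$ is homologically trivial, and hence zero. Replacing $\alpha$ by a multiple, write $\alpha=[Z_1]-[Z_2]$ as in Lemma \ref{bundle} (2).

Put $W=D\times\bP^1$, and regard $Z_i$ as lying in $D\times\{0\}$. Let $A=L^M\boxtimes\cO(8)$ with $M\gg0$. Let $\bV=H^0(W,A)$, and let $\bV_i$ be the subspace of sections vanishing on $Z_i$. Write $Y_F$ for the divisor of $F\in\bV$. It is smooth for general $F\in\bV_i$, because $2\dim Z_i<\dim W$. On the locus where $Y_F$ is smooth, let $\cV$ be the orthogonal complement of $H^n(W)(r)$ in $H^n(Y_F)(r)$. It is an orthogonal local system, pure of weight $0$. Its rank tends to infinity with $M$, since the Euler number of $Y_F$ does.

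Write $[Z_i]=\zeta_i+L\theta$ on $D$ with $\zeta_i$ primitive, and let $\eta$ be the class of $D\times\{0\}$. For $F\in\bV_i$, the class
$$z_i=[Z_i]-(\zeta_i/8+\theta\eta/M)|_{Y_F}$$
has zero Gysin image in $W$. So it is an invariant section of $\cV$ over the smooth locus of $\bV_i$. Its square is the rational number
$$z_i^2=c_r(N_{Z_i/Y_F})-\zeta_i^2/8=(-M)^r\deg Z_i+O(M^{r-1}).$$
Thus $(-1)^rz_i^2>0$.
\end{para}

\begin{lem}\label{big}
The Zariski closure of the geometric monodromy group of $\cV$ over the smooth locus of $\bV_i$ contains $SO(z_i^\perp)$.
\end{lem}

\begin{proof}
We use the moment method of Larsen and Katz (\cite{Kz}). Let $k'$ be an extension of $k$ with $\kappa$ elements. For $F\in\bV_i(k')$, put
$$t(F)=\kappa^{-r}\bigl(\sharp Y_F(k')-\kappa^{-1}\sharp W(k')\bigr)-1.$$
The space $\bV_i$ separates any $8$ points of $W\smallsetminus Z_i$. So $\sharp Y_F(k')$ is the sum of $\sharp Z_i(k')\sim\kappa^r$ and of $\sharp(W\smallsetminus Z_i)(k')\sim\kappa^{2r+1}$ Bernoulli variables of mean $1/\kappa$, any $8$ of which are independent. Hence the mean of $t^8$ tends to the Gaussian value $105$ as $\kappa\to\infty$.

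For smooth $Y_F$, the Lefschetz theorems and the Weil bounds show that $t(F)$ is the trace of Frobenius on $z_i^\perp$ up to $O(\kappa^{-1/2})$. The singular $Y_F$ have density $O(1/\kappa)$ and contribute non-negative terms. By the trace formula and \cite{De}, the space of geometric coinvariants of $(z_i^\perp)^{\otimes8}$ therefore has dimension $\leq105$, and the monodromy group is reductive. A reductive subgroup of an orthogonal group in $\geq5$ variables with this property contains the special orthogonal group (\cite{GT} Theorem 1.4).
\end{proof}

\begin{para}\label{curves}
Let $\varphi$ be a section of $\cO_{\bP^1}(8)$ with simple zeros, one of them at $0$. Choose $F_i(0)\in\bV_i$ with the same restriction to $Q\times\bP^1$, such that their restriction to $Q\times\{0\}$ has a smooth divisor. This is possible for $M\gg0$, as in \ref{T}.

Extend $F_i(0)$ to a polynomial $F_i(t)\in\bV_i[t]$ such that the curve $t\mapsto\varphi q^M-tF_i(t)$ has the same arithmetic monodromy group as $\bV_i$. To do this, recall that a compact $\ell$-adic Lie group has a finite Frattini quotient. By Chebotarev's theorem, choose closed points of distinct degrees whose Frobenius classes exhaust the conjugacy classes of this quotient. By interpolation, let the curve pass through them at points with the same residue fields. A subgroup of a finite group which meets all conjugacy classes is the whole group, so this suffices. Taking commutators, we see that the conclusion of Lemma \ref{big} holds on this curve and on its finite coverings.
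\end{para}

\begin{para}\label{family}
Let $\mathcal D=\{qx_1=\tau x_0\}\subset\bP(\cO_D\oplus L)\times\bA^1$ be the deformation of $D$ to the normal cone of $Q$. The equation
$$\varphi x_0^M=x_1^M\bigl((1-\lambda)F_1(\tau^M)+\lambda F_2(\tau^M)\bigr)$$
in $\mathcal D\times\bP^1\times\bA^1$ defines a family over the $(\tau,\lambda)$-plane, flat near $C_0=\{\tau=0\}$. For $\tau\neq0$, its fibers are of the form $Y_F$. The lines $C_1=\{\lambda=0\}$ and $C_2=\{\lambda=1\}$ cover the curves of \ref{curves}. Along $C_0$ {\it the family is constant}. Its fiber $Y_0$ is the union of $8$ copies of $D$ and the part $Y_0'$ where $q=0$.

Let $\mathcal Z_i$ be the preimage of $Z_i$ in $\mathcal D\times\{0\}$. By the choice of $F_i(0)$, the total space over $C_i$ is smooth along $\mathcal Z_i\cap Y_0$, and $\mathcal Z_i$ meets the components of $Y_0$ transversally. So $z_i$ extends to $\tau=0$, and gives a class $\tilde z_i\in H^n(Y_0)(r)$ which is orthogonal to $H^n(W)$ and has square $z_i^2$.

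The difference $\tilde z_1-\tilde z_2$ is zero on $Y_0'$, is $7\alpha/8$ on one copy of $D$, and is $-\alpha/8$ on the other seven. Hence $(\tilde z_1-\tilde z_2)^2=7\alpha^2/8$. The Gram matrix of $\tilde z_1,\tilde z_2$ is thus rational and indefinite, with diagonal entries of the same sign. So
$$c^2:=(\tilde z_1\tilde z_2)^2/(\tilde z_1^2\,\tilde z_2^2)$$
is a rational number $>1$.
\end{para}

\begin{para}\label{surface}
Normalize $\bP^1\times\bP^1$ in a finite covering over which the monodromy group of $\cV$ is a pro-$\ell$ group. Choose a component over the closure of $C_0$, and components over the closures of $C_1$ and $C_2$ which meet it. Resolve, to get a projective smooth surface $\mathcal S$ on which $\cV$ is defined outside a simple normal crossing divisor, transversal to the last two curves. Let $j$ be the open immersion of the complement of this divisor.

We denote the strict transforms of the chosen curves again by $C_0,C_1,C_2$. Let $B$ be a connected curve which meets $C_1$ and $C_2$ and consists of $C_0$ and of curves lying over the points $(0,0)$ and $(0,1)$.

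By specialization, $\tilde z_1$ and $\tilde z_2$ give sections of $(j_*\cV)|_B$ where $\lambda\neq\infty$. These extend to all of $B$, because the local monodromy is tame and hence is generated by the inertia groups of the branches. At the points of $B\cap C_i$, the section $\tilde z_i$ agrees with $z_i$.

By blowing up general points of the components, we make $C=B\cup C_1\cup C_2$ negative definite. Let $C_i^*$ be the sum of $C_i$ and the $\Q$-divisor supported on $B$ which makes it orthogonal to all components of $B$. Put $a_i=-(C_i^*)^2>0$ and $b=C_1^*\cdot C_2^*$. We have $b>0$ because $B$ is connected.

We can increase $a_1$ by any positive rational number, keeping $a_2$, $b$ and the negative definiteness. Indeed, blow up a general point of $C_1$, then a general point of the new exceptional curve, and so on, $l$ times in all. Add the first $l-1$ exceptional curves to $B$ and to $C$. This increases $a_1$ by $1-(l-1)/l=1/l$, and it can be repeated. The section $z_1$ extends to the new curves, and they do not occur in $C_2^*$.
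\end{para}

\begin{para}
We complete the proof of Proposition \ref{HR}. For even $m$, let $\cF$ be the harmonic part of $\Sym^m\cV$, and let $h_i$ be the harmonic projection of $z_i^m$ (of $\tilde z_i^m$ along $B$). By the classical theory of zonal harmonics, $h_i$ is non-isotropic and spans the invariants of $SO(z_i^\perp)$, and
$$\frac{\langle h_1,h_2\rangle^2}{\langle h_1,h_1\rangle\langle h_2,h_2\rangle}=P_m(c)^2.$$
Here $P_m$ is the normalized Gegenbauer polynomial, which lies in $\Q[c^2]$. If $e$ is the rank of $\cV$, then $P_m(c)$ is the mean of $(c+\sqrt{c^2-1}\cos\vartheta)^m$ on $[0,\pi]$ for the weight $\sin^{e-3}\vartheta$. As $c^2>1$, it tends to infinity with $m$. Take $m$ with $b^2P_m(c)^2>a_1a_2$, and then increase $a_1$ until equality holds. There is then $t\in\Ql$ such that
$$a_1\langle h_1,h_1\rangle=tb\langle h_1,h_2\rangle,\qquad b\langle h_1,h_2\rangle=ta_2\langle h_2,h_2\rangle.$$

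Consider
$$\xi=h_1[C_1^*]+t\,h_2[C_2^*]\in H^2_C(\mathcal S,j_*\cF)(1).$$
It restricts to zero on each component of $B$, by the definition of $C_i^*$. By \ref{curves}, the group $H^2(C_i,j_*\cF)(1)$ is one-dimensional and is detected by pairing with $h_i$. So the two equations above say that $\xi$ restricts to zero on $C_1$ and on $C_2$. Hence its image in $H^2(C,j_*\cF)(1)$ is zero.

Put $I=j_{!*}(\cF[2])[-2]$, which receives a map from $j_*\cF$. Since we are over $\bar{\mathbb F}_p$, the curve $C$ can be contracted to a point of a projective surface (\cite{Ar} Theorem 2.9). By the decomposition theorem (\cite{BBD}), the direct image of $I[2]$ is the sum of an intermediate extension and a complex supported at that point. The intermediate extension has zero stalk and costalk there in degree $0$. Hence $H^2_C(\mathcal S,I)\to H^2(C,I)$ is bijective, and $\xi$ vanishes in $H^2_C(\mathcal S,I)(1)$. But near the generic point of $C_1$ it is $h_1[C_1]\neq0$. This is a contradiction. \qed
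\end{para}

\section{Weight-monodromy conjecture}\label{s:WM}

We complete the proof of Theorem \ref{main}. By Section \ref{s:Be}, Conjectures \ref{LT0} and \ref{TB} are equivalent, and the former is a case of Conjecture \ref{LT}. We assume them, and prove (1)--(3) and Conjecture \ref{LT}.

\begin{para}
For (1)--(3), we may replace $X$ by a model. For (3), note that a multiple of $L$ becomes ample on the model after adding a line bundle which comes from $M^{\mathrm{gp}}/\cO^\times$, and that such a bundle has zero class in log cohomology (\cite{KNU} Lemma 3.3). So let $X$ be strictly semistable of pure dimension $d$.

Then (2) follows from Theorem \ref{ss} and \ref{SS}, since the graded pieces have distinct weights.
\end{para}

\begin{para}\label{Tatepart}
Call the {\it Tate part} of a Frobenius module the sum of the eigenspaces whose eigenvalues are roots of unity times integral powers of $\sharp k$. By Conjecture \ref{TB}, the Tate part of $E_1(X)$ is $\Ql\otimes\mathcal A$, where $\mathcal A$ is the corresponding complex of Chow groups of the $X^{(a)}\otimes\bar k$.

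The operators $N$ and $L$ make $\mathbb R\otimes\mathcal A$ a bigraded Lefschetz module. The differential commutes with them and is self-adjoint up to sign for the intersection pairing. By Proposition \ref{HR}, this pairing, with the usual signs, is a polarization. The cohomology of a polarized bigraded Lefschetz module with such a differential is again a bigraded Lefschetz module (Saito and Deligne; see \cite{GN} Section 4, and \cite{BGS} for the use of cycles). Hence the maps
$$N^a\colon E_2^{-a,m+a}\to E_2^{a,m-a}(-a),\qquad L^j\colon H^{d-j}(X)_\ell\to H^{d+j}(X)_\ell(j)$$
are bijective on the Tate parts.
\end{para}

\begin{para}
To treat the other eigenvalues, we multiply by a smooth variety, as in \cite{KNU} Lemma 2.6. Extend the coefficients to $\bar\Q_\ell$. Consider eigenvalues modulo roots of unity and powers of $\sharp k$, and let $\chi$ be a class which occurs in $H^*(X)_\ell$. It occurs in $H^*(Z)$ for a connected component $Z$ of some $X^{(a)}$, and so does $\chi^{-1}$ by Poincar\'e duality. The product
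$$H^*(X)_{\ell,\chi}\otimes H^*(Z)_{\chi^{-1}}$$
is a direct summand of the Tate part for $X\times Z$, stable under $N$ and $L$. Apply \ref{Tatepart} to it. As $N$ acts only on the first factor, we get (1).

For (3), decompose the first factor into graded Jordan blocks for $L$. The blocks of the second factor are centered in degree $\dim Z$, by hard Lefschetz for $Z$, and centers add under tensor products. Since the blocks of the product are centered in degree $d+\dim Z$, those of the first factor are centered in degree $d$. This is (3).
\end{para}

\begin{para}
Finally we prove Conjecture \ref{LT}. Let $X\in\mathfrak S$, let $t=m-2r\geq0$, and let $0\neq v\in H^m(X)_\ell(r)^G$. We work with the Weil--Deligne representation attached to $H^m(X)_\ell$.

By (1), there is a unique $v'\in H^m(X)_\ell(m-r)$ of weight $0$ with $N^tv'=v$. By uniqueness, the Weil group fixes $v'$. As $Nv=0$, the vectors $v',Nv',\dots,N^tv'$ define a $G$-homomorphism $\Sym^tH^1(E)_\ell\to H^m(X)_\ell(r)$ which sends a generator of the invariant line to $v$. By \cite{KNU} 1.11, the existence of such homomorphisms together with Conjecture \ref{LT0} gives Conjecture \ref{LT}. \qed
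\end{para}

\end{document}
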